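# Adding leaves: a short proof of the Kunen–Larson–Steprāns theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunen, Larson and Steprāns proved from ♢ that, for every metric space $B$ of size at most $\aleph_1$ with no Cantor subset, some special Aronszajn tree has no continuous map into $B$ with discrete fibres. We give a short elementary proof. It also shows that any special Aronszajn tree becomes such an example after at most one leaf is added to each limit level.

## 1. Introduction

An *$\omega_1$-tree* is a tree of height $\omega_1$ with countable levels. It is *special* if it is a countable union of antichains. In that case it has no uncountable chain, so it is an Aronszajn tree. Trees carry the *tree topology*: a set $O$ is open if, for each $t\in O$ of limit height, $O$ contains all sufficiently high predecessors of $t$. A *Cantor subset* of a space is a subset homeomorphic to $2^\omega$.

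Kurepa observed that an $\omega_1$-tree is special if and only if it has a strictly increasing map into $\mathbb Q$. Under $\mathrm{MA}(\aleph_1)$, Baumgartner's specializing forcing gives every Aronszajn tree a continuous such map; see [2, §1] for both facts. The main theorem of [2] shows that, under ♢, continuity cannot always be achieved.

**Theorem 1** (Kunen, Larson and Steprāns [2, Theorem 1.1]). *Assume ♢. Let $B$ be a metric space with no Cantor subset and with $|B|\le\aleph_1$. Then there is a special Aronszajn tree $T$ with no continuous map $\psi:T\to B$ all of whose fibres $\psi^{-1}\{p\}$ are discrete.*

The fibres of a strictly increasing map are antichains, hence discrete, and ♢ implies CH. So the theorem covers continuous strictly increasing maps into any totally imperfect set of reals.

### The previous proof

The only earlier proof I know is the one in [2]. It builds the tree by transfinite recursion, together with a specializing map that satisfies an extension property. Three lemmas on stationary open subsets of the tree provide a way to split such sets. These lemmas use the pressing down lemma twice, a diagonal intersection, and $\sigma$-discrete refinements of open covers of metric spaces. The splitting is then iterated along a chain of elementary submodels.

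### What is new

We keep the basic plan of [2]: guess the map with ♢, use a Cantor scheme to find a branch along which it diverges, and put a node on top of that branch. Two changes remove all the machinery just listed.

1. **The tree is fixed in advance.** The nodes that destroy continuity can be leaves. They form a single antichain, so the tree stays special. There is no recursion to run and no specializing map to keep bounded along the chosen branches.

2. **Uncountable subtrees replace stationary open sets.** We consider the nodes $y\ge x$ for which the whole interval $[x,y]$ is mapped into a given open set. If there are uncountably many, they occur on every level above $x$. We can then split by comparing a node on a prescribed level with one of its own predecessors.

This gives the following stronger statement.

**Theorem 2.** *Assume ♢, and let $B$ be as in Theorem 1. Every $\omega_1$-tree $A$ can be extended, by adding at most one new maximal node to each limit level, to an $\omega_1$-tree $T$ that has no continuous map into $B$ with discrete fibres. If $A$ is special, so is $T$. If $A$ is Hausdorff, so is $T$.*

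Theorem 1 follows by taking for $A$ any special Aronszajn tree. The existence of one is a classical theorem of ZFC; see [1, Chapter 9] or [3]. Apart from this, we use only basic facts about clubs and metric spaces.

### Notation

We write $\operatorname{ht}(x)$ for the height of $x$, $A_{<\gamma}$ for the set of nodes of height less than $\gamma$, and $[x,y]=\{z:x\le z\le y\}$. Limit ordinals are nonzero. The open ball in $B$ with centre $p$ and radius $r$ is $N(p,r)$.

For a limit ordinal $\gamma$, a *$\gamma$-branch* is a chain $b\subseteq A_{<\gamma}$ that meets every level below $\gamma$. A map $\psi$ into $B$ *converges to $p$ along $b$* if each neighbourhood of $p$ contains $\psi(x)$ for all sufficiently high $x\in b$. It *diverges along $b$* if there is no such $p\in B$.

Call a map $\psi$ from a tree into $B$ *admissible* if, for every node $t$ of limit height:

- **(a)** $\psi$ converges to $\psi(t)$ along $\{x:x<t\}$;
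- **(b)** $\psi(x)\ne\psi(t)$ for all sufficiently high $x<t$.

Continuity gives (a), and discreteness of the fibre containing $t$ gives (b). So every continuous map with discrete fibres is admissible. The restriction of an admissible map to a downward closed subtree is again admissible.

## 2. Divergent branches

The following is a theorem of ZFC, with no restriction on $|B|$.

**Proposition 3.** *Let $A$ be an $\omega_1$-tree, $B$ a metric space with no Cantor subset, and $\psi:A\to B$ admissible. Then for club many $\gamma<\omega_1$, the map $\psi$ diverges along some $\gamma$-branch.*

**Proof.** For $x\in A$ and open $W\subseteq B$, put
$$U(x,W)=\{y\ge x:\ \psi([x,y])\subseteq W\}.$$
Call the pair $(x,W)$ *large* if $U(x,W)$ is uncountable. In that case $\psi(x)\in W$, and $U(x,W)$ meets every level $\alpha$ with $\operatorname{ht}(x)\le\alpha<\omega_1$. Indeed, since levels are countable, it contains some $y$ of height above $\alpha$, and then it contains all of $[x,y]$.

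For each $x$, choose $h(x)<\omega_1$ bounding the heights of the nodes in all those sets $U(x,N(\psi(x),1/k))$, $k\ge1$, that are countable. Let $C$ be the club of limit ordinals $\delta<\omega_1$ such that $h(x)<\delta$ for all $x\in A_{<\delta}$.

**Claim.** *If $\operatorname{ht}(t)\in C$ and $W$ is an open neighbourhood of $\psi(t)$, then $(x,W)$ is large for all sufficiently high $x<t$.*

Choose $k$ with $N(\psi(t),2/k)\subseteq W$. By (a), the set $\psi([x,t])$ has diameter less than $1/k$ for all sufficiently high $x<t$. For such $x$, the ball $V=N(\psi(x),1/k)$ satisfies $\psi([x,t])\subseteq V\subseteq W$. Thus $U(x,V)$ contains $t$, whose height exceeds $h(x)$. So $U(x,V)$ is uncountable, and hence so is $U(x,W)$. This proves the Claim.

Let $C'\subseteq C$ be the club of countable limit points of $C$, and let $C''$ be the club of countable limit points of $C'$. We show that every $\gamma\in C''$ is as required. Fix $\delta_0<\delta_1<\cdots$ in $C'$ with supremum $\gamma$.

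We choose large pairs $(x_s,W_s)$ for $s\in2^{<\omega}$, with $\operatorname{ht}(x_s)<\delta_{|s|}$, such that whenever $|s|=n$:

1. $x_{s0}$ and $x_{s1}$ lie above $x_s$ and have height greater than $\delta_n$;
2. $W_{s0}$ and $W_{s1}$ are subsets of $W_s$ of diameter at most $2^{-n}$, with disjoint closures.

(The nodes $x_{s0}$ and $x_{s1}$ need not be incomparable.)

To get $(x_\emptyset,W_\emptyset)$, apply the Claim to any node of height $\delta_0$, with $W=B$.

Suppose $(x_s,W_s)$ is given and $|s|=n$. By largeness, pick $t_0\in U(x_s,W_s)$ of height $\delta_{n+1}$. Since $C$ is unbounded in $\delta_{n+1}$, condition (b) gives $t_1<t_0$ with
$$\operatorname{ht}(t_1)\in C,\qquad \operatorname{ht}(t_1)>\delta_n,\qquad \psi(t_1)\ne\psi(t_0).$$
As $x_s<t_1<t_0$, both $\psi(t_0)$ and $\psi(t_1)$ lie in $W_s$. Choose open neighbourhoods $W_{si}$ of $\psi(t_i)$, for $i=0,1$, satisfying (2). Both $t_i$ have height in $C$ and above $\delta_n$. So the Claim gives $x_{si}<t_i$, of height greater than $\delta_n$, such that $(x_{si},W_{si})$ is large. Then $x_s<x_{si}$ and $\operatorname{ht}(x_{si})<\delta_{n+1}$. This completes the construction.

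By (1), each $f\in2^\omega$ determines a $\gamma$-branch
$$b_f=\{y:\ y\le x_{f\restriction n}\text{ for some }n\}.$$
Suppose that $\psi$ converges along every $b_f$, say to $p(f)\in B$. For $m\ge n$ we have $\psi(x_{f\restriction m})\in W_{f\restriction n}$. Hence $p(f)\in\overline{W_{f\restriction n}}$ for all $n$. By (2), the map $p:2^\omega\to B$ is injective and continuous. Since $2^\omega$ is compact, the image of $p$ is a Cantor subset of $B$, a contradiction. ∎

## 3. Proof of Theorem 2

Since $|A\times B|\le\aleph_1$, ♢ gives a sequence $\langle g_\gamma:\gamma<\omega_1\rangle$ such that, for every $g:A\to B$,
$$\{\gamma:\ g_\gamma=g\restriction A_{<\gamma}\}\ \text{ is stationary.}$$
This is the usual coding. Take a ♢-sequence $\langle D_\gamma:\gamma<\omega_1\rangle$ and an injection $e:A\times B\to\omega_1$, and put $g_\gamma=e^{-1}[D_\gamma]$. Identify $g$ with its graph. Then $e[g]\cap\gamma=e[g\restriction A_{<\gamma}]$ for club many $\gamma$, while $e[g]\cap\gamma=D_\gamma$ for stationarily many $\gamma$.

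Consider each limit $\gamma<\omega_1$ for which $g_\gamma$ is a function $A_{<\gamma}\to B$ that diverges along some $\gamma$-branch of $A$. Choose one such branch $b_\gamma$. Unless $b_\gamma$ is already the set of predecessors of a node of $A$, add a new leaf whose set of predecessors is $b_\gamma$. Let $T$ be the resulting tree.

Each level gains at most one node, so $T$ is an $\omega_1$-tree, and $A$ is downward closed in $T$. The new leaves form an antichain, so $T$ is special if $A$ is. A tree is Hausdorff exactly when distinct nodes of limit height have distinct sets of predecessors, so this property is preserved too.

Suppose that $\psi:T\to B$ is continuous with discrete fibres. Then $\psi$ and $\psi\restriction A$ are admissible. Proposition 3, applied to $\psi\restriction A$, gives a club. Choose $\gamma$ in this club with $g_\gamma=\psi\restriction A_{<\gamma}$. Then $b_\gamma$ was defined, and $\psi$ diverges along it. But $b_\gamma$ is the set of predecessors of a node of $T$, which contradicts (a).

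This proves Theorem 2, and with it Theorem 1. ∎

## 4. A remark on normal trees

Theorem 1 does not assert it, but the tree built in [2] is *normal*: it has one root, it is Hausdorff, and each node has infinitely many immediate successors and has extensions on all higher levels. Our proof gives such a tree as well.

Start with a normal special Aronszajn tree $A$, as provided by the classical construction, and form $T$ as above. Replace each new leaf by a copy of $A$ rooted at that leaf. The resulting tree $T^*$ is normal.

Level $\alpha$ of $T^*$ meets only $A$ and the countably many copies rooted at heights at most $\alpha$, so it is countable. Nodes in different attached copies are incomparable, so the union of these copies is a countable union of antichains. Hence $T^*$ is a special Aronszajn tree. Finally, $T$ is downward closed in $T^*$. A continuous map $T^*\to B$ with discrete fibres would therefore restrict to one on $T$, and there is none.
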